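# Classification of non-dispersive wave packets in every dimension, with applications to heavy mesons and ultra-cold neutrons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all non-dispersive solutions of the free Schrödinger equation in $\mathbb R^d$ with tempered initial data. Suppose the probability density moves by translation, along any smooth path, in an arbitrarily small region of space-time where the wave is smooth and nonzero. We prove that the wave is then, everywhere and for all time, an eigenstate of a linear (possibly zero) potential seen from a uniformly accelerated frame. No form is assumed for the phase or the spectrum. For bounded waves in the plane we also allow rotations, and show that the only additional solutions are uniformly rotating Bessel sums. Finally, we prove that the difference of the first two Airy zeros gives the sharp lower bound on the 1S–2S gap for potentials whose force never falls below the string tension.

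## I. Introduction

The Airy packet of Berry and Balazs [1] accelerates in free space without changing its shape. Ferrante, Donovan and Ji [2] recently derived this behavior from the Feynman path integral, and used the Airy zeros to model heavy mesons and bouncing neutrons. We address the converse question of which free waves keep their shape.

In one dimension the Airy packet is known to be the only accelerating example [1, 3]. In higher dimensions there are several families: the stationary beams of Durnin [4], the accelerating beams of Bandres [5], who gave their canonical Fourier form in the plane, and rotating "helicon" beams [6]. A phase linear in position also leads to Airy solutions [7]. We know of no proof for $d\ge2$ that these families are exhaustive when the phase, path and spectrum are all left free.

The difficulty is that, for $d\geq2$, the continuity equation fixes the current only up to a divergence-free field. Pineau, Ramos and Taylor [8] recently showed that even the full history of the density fails to determine a free wave when $d\ge2$, in contrast to $d=1$. We will also exhibit shape-preserving solutions outside all the known families, which are either singular or exponentially growing. A classification therefore needs a global argument. We supply one by continuing the free kernel to complex time. The families themselves are known, and our contribution is the proof that there are no others.

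In Section II we list the eigenstates of a linear potential in $d$ dimensions. In Section III we prove that they generate all non-dispersive packets, and in Section IV we include rotations. Sections V and VI treat heavy mesons and ultra-cold neutrons, and Section VII concludes. Appendix A proves a local analyticity lemma and Appendix B gives two elliptic estimates.

## II. Linear Potential Solutions in $d$ Dimensions

We set $\hbar=2m=1$, so the free equation is $i\partial_t\psi=-\Delta\psi$. For any tempered distribution $f$, its unique solution continuous in time with values in $\mathcal S'(\mathbb R^d)$ is $\psi=e^{it\Delta}f$. This class contains all polynomially bounded initial data.

For $F\in\mathbb R^d$ and $E\in\mathbb R$, consider the tempered solutions of

$$-\Delta u+(F\cdot x)\,u=Eu. \tag{1}$$

They are smooth by ellipticity. If $F=0$, then $(|\xi|^2-E)\hat u=0$, so $\hat u$ is supported on a sphere or at the origin. If $F=|F|e_1\ne0$, Eq. (1) is a first-order equation in $\xi_1$, with general solution

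$$\hat u(\xi)=A(\xi')\exp\Big[\frac{i}{|F|}\Big(\frac{\xi_1^3}{3}+\xi_1(|\xi'|^2-E)\Big)\Big]. \tag{2}$$

Here $\xi'=(\xi_2,\dots,\xi_d)$ and $A$ is any tempered distribution. This is the Airy function for $d=1$ and the form of Ref. [5] for $d=2$. No nonzero solution is square integrable, since either $\hat u$ is supported on a null set or $|\hat u|$ is independent of $\xi_1$.

Passing to an accelerated frame [9] turns $u$ into a free wave. For any $v\in\mathbb R^d$, substitution shows that

$$\psi(x,t)=u(x-vt-Ft^2)\,\exp i\Big[\Big(\frac v2+Ft\Big)\cdot x-\Big(E+\frac{|v|^2}{4}\Big)t-(v\cdot F)t^2-\frac23|F|^2t^3\Big] \tag{3}$$

solves the free equation with $f=e^{iv\cdot x/2}u$.

## III. Feynman Path Integral

The variance of these waves is undefined, so we define non-dispersal pointwise.

**Definition.** The wave $\psi=e^{it\Delta}f$ is *locally rigid* at a point, which we take to be $(0,0)$, if it is $C^\infty$ and nonzero near that point and

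$$|\psi(g_ty,t)|=|\psi(y,0)|\qquad\text{for }(y,t)\text{ near }(0,0). \tag{4}$$

Here $g_ty=O_ty+X_t$ is some smooth curve of Euclidean motions with $g_0=\mathrm{id}$. The wave is *locally non-dispersive* if the $g_t$ can be taken to be translations.

**Theorem 1.** *Let $d\ge1$ and $f\in\mathcal S'(\mathbb R^d)$. Then $e^{it\Delta}f$ is locally non-dispersive at some point if and only if it has the form (3), for all $x$ and $t$, with $u$ a nonzero tempered solution of (1).*

The "if" part was shown in Section II. The first two steps of the converse apply to all locally rigid waves.

### A. Free Kernel at Complex Time

Appendix A proves the following local statement.

**Lemma 1.** *If $\psi$ is locally rigid at $(0,0)$, then $\psi$ is real analytic in $(x,t)$ near $(0,0)$. The curve $g_t$ can be chosen analytic, and it can be chosen to consist of translations if the original curve did.*

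The free kernel makes this information global. The argument is a version of Hartogs' lemma on separate analyticity.

**Lemma 2.** *Let $f\in\mathcal S'$, and suppose $\psi=e^{it\Delta}f$ is real analytic near $(0,0)$. Then for all small real $t$, $\psi(\cdot,t)$ extends to an entire function on $\mathbb C^d$ of order at most $2$. The extension is jointly analytic in $(z,t)$.*

*Proof.* For $\operatorname{Im}t<0$, the path integral kernel

$$K(z,t)=(4\pi it)^{-d/2}\exp\Big[\frac{i\,z\cdot z}{4t}\Big]$$

is a decaying Gaussian in the real directions. Hence $\psi(z,t)=\langle f,K(z-\cdot\,,t)\rangle$ is holomorphic on $\mathbb C^d\times\{\operatorname{Im}t<0\}$. For $t$ in a compact subset of that half-plane,

$$|\psi(z,t)|\le Ce^{C|z|^2}. \tag{5}$$

By hypothesis, $\psi$ also has a holomorphic extension $\Psi=\sum_\alpha c_\alpha(t)z^\alpha$ for small $z$ and $|t|<2\tau$, with some $\tau>0$. For a test function $\zeta$ supported near $0$, the pairing $\langle\psi(t),\zeta\rangle$ is continuous for $\operatorname{Im}t\le0$ and holomorphic for $\operatorname{Im}t<0$. It equals $\int\Psi\zeta$ on a real interval. By the reflection principle, the two extensions agree where both are defined.

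Put $k=|\alpha|\ge1$. Cauchy's estimates for $\Psi$, and for (5) on the polydisc of radius $\sqrt k$, give

$$|c_\alpha(t)|\le C^{k}\quad(|t|\le\tau),\qquad |c_\alpha(t)|\le C^{k}k^{-k/2}\quad(|t|\le\tau,\ \operatorname{Im}t<0). \tag{6}$$

The second bound is uniform on compact sets.

Fix a real $t_0$ with $|t_0|<\tau$, a small $\eta>0$, and $\epsilon\in(0,1)$. Apply the three-circles theorem to $c_\alpha$, with center $t_0-i\eta$ and radii $(1-\epsilon)\eta$, $(1+\epsilon)\eta$ and $2\eta$. The inner disc lies in the lower half-plane, and the middle disc contains a neighborhood of $t_0$. On the middle disc we obtain

$$|c_\alpha(t)|\le C_\epsilon^{k}\,k^{-\sigma k/2},\qquad \sigma=\frac{\log[2/(1+\epsilon)]}{\log[2/(1-\epsilon)]}.$$

The series therefore converges for all $z$, locally uniformly for $t$ near $t_0$, and $\Psi(\cdot,t_0)$ has order at most $2/\sigma$. Letting $\epsilon\to0$ gives order at most $2$. Finally, letting $t\to t_0$ from the lower half-plane shows that $\Psi(\cdot,t_0)=\psi(\cdot,t_0)$ on all of $\mathbb R^d$. ∎

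### B. Phase in the Co-moving Frame

The co-moving wave $\chi(y,t)=\psi(g_ty,t)$ obeys

$$\partial_t\chi=i\Delta\chi+Y_t\cdot\nabla\chi,\qquad Y_t(y)=O_t^{-1}(\dot O_ty+\dot X_t). \tag{7}$$

The field $Y_t$ is a Killing field, meaning an affine field with antisymmetric linear part. Near the origin, (4) lets us write $\chi=R(y)e^{i\Theta(y,t)}$ with $R>0$. With $\rho=R^2=|f|^2$, Eq. (7) becomes

$$\nabla\cdot\big[\rho\,(2\nabla\Theta-Y_t)\big]=0, \tag{8}$$

$$\partial_t\Theta+|\nabla\Theta|^2-Y_t\cdot\nabla\Theta=\Delta R/R. \tag{9}$$

We write $\theta=\Theta(\cdot,0)$ and $S=\Theta-\theta$, and we choose $g_t$ as in Lemma 1. The next step compares complex zeros, as is customary in phase retrieval [10].

**Lemma 3.** *For small $t$, $S(\cdot,t)$ is a real polynomial of degree at most $2$, and $\chi=fe^{iS}$ on all of $\mathbb R^d$.*

*Proof.* By Lemmas 1 and 2, $f$ and $\chi(\cdot,t)$ are entire of order at most $2$. Write $h^*(z)=\overline{h(\bar z)}$. Equation (4) and the identity theorem give $\chi\chi^*=ff^*$ on $\mathbb C^d$.

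Restrict to a complex line $z=\lambda a$. Since $f(0)\neq0$, the zeros of $ff^*$ on this line form a discrete set. This set is independent of $t$ and contains the zeros of $\chi(\lambda a,t)$. By the argument principle, the multiplicity of $\chi$ at each of its points is continuous in $t$, and hence constant.

Thus $\chi(\lambda a,t)$ and $f(\lambda a)$ have the same zeros with the same multiplicities. By Hadamard's factorization theorem, their ratio is the exponential of a polynomial in $\lambda$ of degree at most $2$. Near the origin this ratio is $e^{iS(\lambda a,t)}$. Since $a$ is arbitrary, all Taylor terms of $S$ of degree $3$ or more vanish. The identity $\chi=fe^{iS}$ extends by analyticity. ∎

Let $W=\partial_tS(\cdot,0)$, a real polynomial of degree at most $2$. Equation (7) at $t=0$ reads

$$-\Delta f+iY_0\cdot\nabla f+Wf=0\qquad\text{on }\mathbb R^d. \tag{10}$$

Subtracting from (8) its value at $t=0$, and using analyticity, gives

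$$\nabla\cdot(\rho V_t)=0\quad\text{on }\mathbb R^d,\qquad V_t=2\nabla S-Y_t+Y_0. \tag{11}$$

The fields $V_t$ are affine. If an affine field $V$ satisfies $\nabla\cdot(\rho V)=0$, then along its integral curves $y(s)$,

$$\rho(y(s))=e^{-s\,\nabla\cdot V}\rho(y(0))\qquad(s\in\mathbb R). \tag{12}$$

### C. Non-Dispersal in Free Potential

*Proof of Theorem 1.* Now each $Y_t$ is a constant vector. Put $v=Y_0$ and $f=e^{iv\cdot y/2}u$. Equation (10) becomes

$$\Delta u=Pu,\qquad P=W-|v|^2/4. \tag{13}$$

It remains to show that the Hessian $M$ of $P$ vanishes. Appendix B derives two consequences of (13):

(a) The density $\rho=|u|^2$ is polynomially bounded.

(b) If $2P\ge\kappa^2$ on the unit ball about $y$, then $\rho(y)\le d\,\rho_{\max}/\cosh(\kappa/\sqrt d)$, where $\rho_{\max}$ is the maximum of $\rho$ on that ball.

Differentiating (11) at $t=0$ shows that (12) holds for the field $V=2\nabla W-\dot Y_0=2My+b$, where $b$ is constant. In an orthonormal eigenbasis of $M$, with eigenvalues $\nu_j$, the integral curves are

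$$y_j(s)=y_j(0)+V_j(y(0))\,\frac{e^{2\nu_js}-1}{2\nu_j}.$$

The fraction means $s$ when $\nu_j=0$.

Suppose the largest eigenvalue $\nu$ is positive. Choose $y(0)$ with $\rho(y(0))>0$ and with $V(y(0))$ having a nonzero component in the $\nu$-eigenspace. This is possible because $\rho>0$ on an open set. As $s\to+\infty$, we have $|y(s)|=O(e^{2\nu s})$, and the coordinates with $\nu_j<0$ stay bounded. Hence $P\ge ce^{4\nu s}$ on the unit ball about $y(s)$ for large $s$, with $c>0$. By (a) and (b),

$$\rho(y(s))\le Ce^{Cs}\exp(-c'e^{2\nu s}),\qquad c'>0.$$

This contradicts (12), which allows only exponential decay. Therefore $M\le0$.

It follows that $|y(s)|=O(s)$ as $s\to+\infty$, so $\rho(y(s))$ grows at most polynomially by (a). On the other hand, (12) gives $\rho(y(s))=e^{-2s\operatorname{tr}M}\rho(y(0))$. Hence $\operatorname{tr}M\ge0$, and so $M=0$.

Thus $P=F\cdot y-E$ and $u$ solves (1). The wave (3) has the same initial data as $\psi$, so the two agree for all time. ∎

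Two consequences follow. First, *no normalizable state is non-dispersive, even locally*, by Section II.

Second, *the path is a parabola or a straight line*. Indeed, for any path $X_t$ satisfying (4), the vector $X_t-vt-Ft^2$ is a period of the analytic function $\rho$ for small $t$. The periods form a closed subgroup of $\mathbb R^d$. By continuity the vector lies in its identity component, which is the subspace of directions along which $\rho$ is constant.

### D. Necessity of the Global Hypothesis

In the plane, for $t>-1$, consider

$$\psi_1=\frac{1}{\sqrt{1+t}}\exp\Big[\frac{ix_1^2}{4(1+t)}+x_2+it\Big],\qquad \psi_2=\frac{1}{x_1+ix_2}\exp\Big[\frac{i|x|^2}{4(1+t)}\Big].$$

The first solves the free equation everywhere but is not tempered. Its density is $\exp 2[x_2-\tfrac12\log(1+t)]$, which translates rigidly along a *logarithmic* path.

The second solves the free equation for $x\ne0$. Its density $|x|^{-2}$ is time independent, although it is not a stationary state.

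Neither has the form (3). Thus for $d\ge2$ Theorem 1 cannot be obtained from the local equations (8) and (9) alone.

## IV. Rotating Packets in the Plane

The case $d=2$ describes paraxial optical beams, whose intensity may rotate as well as translate.

**Theorem 2.** *Let $d=2$ and let $f\neq0$ be bounded. Then $\psi=e^{it\Delta}f$ is locally rigid at some point if and only if it has the form (3) or the form*

$$\psi=e^{i(k\cdot x-|k|^2t-Et)}\sum_{m\in\mathbb Z:\ E+m\omega\ge0}c_m\,J_m\big(\sqrt{E+m\omega}\;r\big)\,e^{im(\varphi-\omega t)}. \tag{14}$$

*Here $\omega\ne0$ and $E$ are real, $k,x_*\in\mathbb R^2$, and $(r,\varphi)$ are the polar coordinates of $x-x_*-2kt$. The sum is the angular Fourier series of a bounded smooth function.*

In particular, a rigid beam that is not of the form (3) turns at a constant rate about a center that moves uniformly.

*Proof.* Both forms are clearly rigid. For the converse, if $\rho$ is constant then Theorem 1 applies, so assume it is not. We first show that the Hessian $B_t$ of $S(\cdot,t)$ vanishes.

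Since $\rho$ is bounded, (12) forces $\nabla\cdot V_t=0$. Hence $\Delta S=0$ and $V_t\cdot\nabla\rho=0$. Subtracting from (9) its value at $t=0$ gives, near the origin,

$$\partial_tS-W+V_t\cdot\nabla\theta+|\nabla S|^2-Y_t\cdot\nabla S=0. \tag{15}$$

We take the Laplacian. The term $\Delta(Y_t\cdot\nabla S)$ vanishes, because it is the contraction of an antisymmetric matrix with a symmetric one. This leaves

$$\Delta(V_t\cdot\nabla\theta)+2\operatorname{tr}B_t^2=0. \tag{16}$$

Note that $2B_t$ is the symmetric part of the Jacobian of $V_t$.

*Case 1: all $V_t$ are multiples of one nonzero field $V$.* Write $V_t=a(t)V$, with $a$ continuous and $a(0)=0$. Let $\Sigma$ be the symmetric part of the Jacobian of $V$. At the origin, (16) reads

$$a\,\Delta(V\cdot\nabla\theta)(0)+\tfrac12a^2\operatorname{tr}\Sigma^2=0.$$

If $\Sigma\ne0$, then $a$ takes at most two values, so $a\equiv0$. In either event $B_t=0$.

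*Case 2: two of the fields, $V$ and $V'$, are linearly independent.* Both are orthogonal to $\nabla\rho$, which is nonzero on a dense set. Their components therefore satisfy $V^1V'^2=V^2V'^1$ as polynomials. If $V^1$ and $V^2$ were linearly independent, their homogenizations would be coprime linear forms, and this would force $V'$ to be a multiple of $V$.

So $V$ has a fixed direction, which we take as $e_2$, and $\rho=\rho(y_1)$. The conditions $V_t\cdot\nabla\rho=0$ and $\nabla\cdot V_t=0$ then give

$$V_t=(\alpha(t)y_1+\beta(t))\,e_2,\qquad \operatorname{tr}B_t^2=\alpha(t)^2/8.$$

Suppose $\alpha(t_1)\ne0$, and put $\ell=\alpha(t_1)y_1+\beta(t_1)$. By (15), $q=\ell\,\partial_2\theta$ is a polynomial of degree at most $2$. Since $\partial_2R=0$, we have $\ell\,\partial_2f=iqf$ near the origin, and hence on $\mathbb C^2$.

Write $f=\ell^nf_1$, with $f_1$ entire and not identically zero on the line $\ell=0$. Then $\ell\,\partial_2f_1=iqf_1$, so $q$ vanishes on that line. Therefore $\partial_2\theta=q/\ell$ is affine, and $\gamma=\partial_1\partial_2\theta$ is a constant.

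Equation (16) now reads $2\gamma\alpha(t)+\alpha(t)^2/4=0$ for all small $t$. Since $\alpha$ is continuous and $\alpha(0)=0$, we get $\alpha\equiv0$, a contradiction. So $B_t=0$ in this case too.

It follows that $W=F\cdot y+w_0$ is affine. Write $Y_0=\omega y^\perp+v$, where $y^\perp=(-y_2,y_1)$. If $\omega=0$, Eq. (10) reduces to (1) as before, and $\psi$ has the form (3).

If $\omega\ne0$, define $k$ and $x_*$ by $\omega k^\perp=-F$ and $\omega x_*^\perp=2k-v$. The substitution $f(y)=e^{ik\cdot y}u(y-x_*)$ turns (10) into

$$-\Delta u+i\omega\,\partial_\varphi u=Eu$$

for a real constant $E$. The $m$th angular harmonic of $u$ is smooth and bounded, and it solves $-\Delta u_m=(E+m\omega)u_m$. It is therefore a multiple of $J_m(\sqrt{E+m\omega}\,r)e^{im\varphi}$ when $E+m\omega\ge0$, and zero otherwise. The free evolution of $u$ is $e^{-iEt}u(r,\varphi-\omega t)$, and a Galilean boost gives (14). ∎

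A partial statement holds in every dimension, without boundedness. Suppose $\psi$ is locally rigid and $\rho$ has $d+1$ affinely independent isolated critical points, such as separated intensity peaks. By (12), the flow of $V_t$ preserves the critical set, so it fixes these points. Hence $V_t=0$, and $f$ solves (10) with $W$ affine.

## V. Application to the Heavy Meson Mass Spectra

Reference [2] estimates the confining part of the 1S–2S gap from a $1+1$ dimensional linear potential with a fitted shift. We show that in three dimensions the Airy zeros give a sharp bound with no fitted parameter. This result is independent of Theorems 1 and 2.

We restore units. Let $\mu$ be the reduced mass, and let $-a_1\approx-2.338$ and $-a_2\approx-4.088$ be the first two zeros of $\mathrm{Ai}$.

**Theorem 3.** *Let the central potential be $Fr+w(r)$, where $F>0$, $w$ is nondecreasing on $(0,\infty)$, and $w\ge-C/r$ near $0$. Then*

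$$E_{2S}-E_{1S}\ \ge\ (a_2-a_1)\Big(\frac{\hbar^2F^2}{2\mu}\Big)^{1/3}, \tag{17}$$

*with equality when $w$ is constant.*

For concave potentials, (17) can also be deduced from Martin's inequality between the 1S and 2S wave functions at the origin [11]. Theorem 3 needs no concavity. The sign-change step below is standard in gap problems [11, 12], and we combine it with a translation of the potential.

*Proof.* After scaling, the radial operator is $-\partial_r^2+r+w$ with a Dirichlet condition at $r=0$. For constant $w$ its gap is $a_2-a_1$.

We may assume that $w$ is smooth, bounded and nondecreasing on $\mathbb R$, with bounded derivative. To see this, truncate $w$ at $\pm N$, extend it by a constant to $r<0$, and mollify. The eigenvalues converge under each operation:

- For the lower truncation, use Hardy's inequality and $(C/r-N)_+\le C^2/(4Nr^2)$.
- For the upper truncation, use monotone convergence of forms.
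- For mollification, note that bounded almost-everywhere convergence of $w$ implies norm resolvent convergence, because $-\partial_r^2+r$ has compact resolvent.

Let $\Gamma(\lambda,b)$ be the gap of $-\partial_r^2+r+\lambda w(r+b)$. By the last remark, $\Gamma$ extends continuously to $[0,1]\times[-\infty,\infty]$. It equals $a_2-a_1$ when $\lambda=0$ or $b=\pm\infty$.

Suppose $\Gamma(1,0)<a_2-a_1$. Then $\Gamma$ attains its minimum at a point with $\lambda>0$ and $b$ finite, at which $w(\cdot+b)$ is nonconstant on $(0,\infty)$. Let $u_1,u_2$ be the normalized real eigenfunctions there, with $u_j'(0)>0$.

Multiplying the eigenvalue equation by $u_j'$ and integrating gives $u_j'(0)^2=1+\lambda\int w'(r+b)u_j^2\,dr$. By the Hellmann–Feynman formula,

$$0=\partial_b\Gamma=u_2'(0)^2-u_1'(0)^2.$$

The Wronskian $u_2'u_1-u_1'u_2$ vanishes at $0$ and $\infty$, and its derivative is $-\Gamma u_1u_2$. Since $u_2$ has exactly one node, the Wronskian is negative. Thus $u_2/u_1$ decreases strictly from the value $1$ at $r=0$.

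Because $\int(u_2^2-u_1^2)\,dr=0$, there is an $r_0$ such that $u_2^2-u_1^2$ is negative on $(0,r_0)$ and positive on $(r_0,\infty)$. Therefore

$$\partial_\lambda\Gamma=\int_0^\infty\big[w(r+b)-w(r_0+b)\big](u_2^2-u_1^2)\,dr>0.$$

Decreasing $\lambda$ lowers $\Gamma$, which contradicts minimality. ∎

The theorem covers the Cornell potential and any other potential whose force stays at or above $F$ and whose singularity is at worst Coulombic.

For illustration, take $F=1$ GeV/fm and quark masses of $1.5$ and $4.8$ GeV. The right side of (17) is then about $0.52$ GeV for $c\bar c$ and $0.35$ GeV for $b\bar b$. The observed vector-meson gaps are about $0.59$ and $0.56$ GeV.

## VI. Applications to Ultra-cold Neutrons

In the units of Section II, a freely falling neutron has Hamiltonian $-\Delta+G\cdot x$, where $G$ is a constant vector. Its waves are related to free waves by [9]

$$\psi_G(x,t)=e^{-i(tG\cdot x+|G|^2t^3/3)}\,\psi(x+Gt^2,t). \tag{18}$$

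Theorem 1 therefore classifies the non-dispersive waves in a uniform gravitational field as well.

In particular, suppose a tempered falling wave is smooth and nonzero in a small space-time region, and its density there is time independent but not constant along any direction. Then $\psi$ satisfies (4) with $X_t=Gt^2$. Section III C gives $v=0$ and $F=G$, and (3) and (18) give $\psi_G=u(x)e^{-iEt}$. A locally stationary density of this kind thus certifies an exact energy eigenstate.

For a neutron bouncing on an ideal mirror, the vertical equation is the radial equation of Section V, with $\mu=m$ and $F=mg$. By Theorem 3, an additional static attraction toward the mirror, with potential no more singular than $1/r$, cannot lower the first transition frequency below its Airy value. This holds at any strength of the attraction.

## VII. Conclusion and Outlook

We have shown that the eigenstates of linear potentials, including the zero potential, generate all tempered non-dispersive waves in every dimension. It is enough to assume non-dispersal in one arbitrarily small region. For bounded waves in the plane, allowing rotations adds exactly the helicon beams. We have also shown that the linear potential minimizes the 1S–2S gap among potentials with a given lower bound on the force.

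Two questions remain open here. We have not classified rotating waves for $d\ge3$ without the condition on critical points in Section IV. We also do not know whether (17) extends to all consecutive S-wave gaps.

## Appendix A: Local Analyticity

We prove Lemma 1. Equations (8) and (9) use only the smoothness of $\psi$ and $g_t$ near the origin.

**Analyticity at $t=0$.** Put $\theta=\Theta(\cdot,0)$ and $W=\partial_t\Theta(\cdot,0)$. Equations (9) and (8), and the time derivative of (8), give

$$\Delta R=R\,(W+|\nabla\theta|^2-Y_0\cdot\nabla\theta),$$

$$\Delta\theta=(Y_0-2\nabla\theta)\cdot\frac{\nabla R}{R},\qquad \Delta W=(\dot Y_0-2\nabla W)\cdot\frac{\nabla R}{R}.$$

Smooth solutions of a system $\Delta U=\mathcal G(y,U,\nabla U)$ with $\mathcal G$ real analytic are real analytic [13]. Hence $R$, $\theta$ and $Q=\Delta R/R$ are analytic near $0$.

Choose $r>0$ so small that they are holomorphic near the closure of $\Omega=\{z\in\mathbb C^d:|z|<3r\}$, and that (8) and (9) hold for real $|y|<3r$ and small $t$. Let $\mathbb B$ be the real ball $|y|<r$.

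**Choice of the motion.** Let $\mathfrak e$ be the Lie algebra of constant fields if the $g_t$ are translations, and of all Killing fields otherwise. Let $\mathfrak k$ be the subalgebra of fields $Z$ with $Z\cdot\nabla\rho=0$ near $0$. Fix a linear complement $\mathfrak m$, and let $\pi$ be the projection onto $\mathfrak k$ along $\mathfrak m$.

In the connected group generated by $\mathfrak k$, solve the ordinary differential equation

$$h_t^{-1}\dot h_t=-\pi\big(\mathrm{Ad}_{h_t^{-1}}Y_t\big),\qquad h_0=\mathrm{id}.$$

For small $t$, $h_t$ preserves $\rho$ near $0$, so $g_th_t$ still satisfies (4). Its velocity field is $\mathrm{Ad}_{h_t^{-1}}Y_t+h_t^{-1}\dot h_t$, which lies in $\mathfrak m$. We may therefore assume $Y_t\in\mathfrak m$. This replacement does not change $R$ or $\theta$.

The map $Z\mapsto Z\cdot\nabla\rho|_{\mathbb B}$ is injective on $\mathfrak m$. So there are real test functions $\zeta_j\in C_c^\infty(\mathbb B)$ for which the numbers $\int\zeta_j\,Z\cdot\nabla\rho$ are linear coordinates on $\mathfrak m$. For a vector field $w$, define $\Lambda[w]\in\mathfrak m$ by

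$$\int\zeta_j\,\Lambda[w]\cdot\nabla\rho=-2\int\rho\,w\cdot\nabla\zeta_j.$$

This definition and an integration by parts give

$$|\Lambda[w]|\le C\sup_{\mathbb B}|w|,\qquad|\Lambda[\nabla D]|\le C\sup_{\mathbb B}|D|. \tag{A1}$$

Equation (8) implies $Y_t=\Lambda[\nabla\Theta]$. Thus (9) becomes the closed equation

$$\partial_t\Theta=Q+(\Lambda[\nabla\Theta]-\nabla\Theta)\cdot\nabla\Theta,\qquad\Theta(\cdot,0)=\theta. \tag{A2}$$

**An analytic solution.** We seek $\tilde\Theta=\sum_n\theta_nt^n$ with $\theta_0=\theta$. With $w_n=\nabla\theta_n$, Eq. (A2) requires

$$(n+1)\,\theta_{n+1}=\mathbf 1_{n=0}\,Q+\sum_{j+k=n}(\Lambda[w_j]-w_j)\cdot w_k. \tag{A3}$$

Each $\theta_n$ is holomorphic on $\Omega$ and real at real points. We estimate them with Nagumo's weighted norms [14]. Put

$$\delta(z)=\min\{1,\ 3-|z|/r\},\qquad\|h\|_n=\sup_\Omega\delta^n|h|.$$

On the ball of radius $r\delta(z)/(n+2)$ about $z$, we have $\delta\ge\delta(z)(n+1)/(n+2)$. Cauchy's estimate therefore gives $\|\nabla h\|_{n+1}\le C(n+2)\|h\|_n$, with $C$ independent of $n$.

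Let $A_n=\|w_n\|_n$. Since $\delta=1$ on $\mathbb B$, Eqs. (A1) and (A3) give

$$A_{n+1}\le C(n+2)\|\theta_{n+1}\|_n\le C'\Big(\mathbf 1_{n=0}+\sum_{j+k=n}A_jA_k\Big).$$

The series $\sum A_nt^n$ is thus majorized by the solution of $\mathcal A=A_0+C't(1+\mathcal A^2)$ that is analytic at $t=0$. Hence $A_n$ and $\|\theta_{n+1}\|_n$ grow at most geometrically. So $\tilde\Theta$ converges for $|z|<2r$ and small $t$, and it solves (A2).

**Uniqueness.** The difference $D=\Theta-\tilde\Theta$ vanishes at $t=0$ and satisfies

$$\partial_tD+(\nabla\Theta+\nabla\tilde\Theta-Y_t)\cdot\nabla D=\Lambda[\nabla D]\cdot\nabla\tilde\Theta.$$

Let $c$ bound the drift on the left for $|y|\le3r/2$ and small $t$. Let $m(t)$ be the maximum of $|D(\cdot,t)|$ on the ball $|y|\le3r/2-c|t|$, which contains $\mathbb B$ for small $t$.

Characteristics traced back to $t=0$ stay in these balls. By (A1), $m(t)\le C\,|\int_0^tm(s)\,ds|$, and Gronwall's inequality gives $D=0$.

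Therefore $\Theta$ is analytic, and so is $Y_t=\Lambda[\nabla\Theta]$. The curve $g_t$ solves a linear differential equation with coefficients $Y_t$, so it is analytic too. Finally, $\psi(x,t)=\chi(g_t^{-1}x,t)$ is analytic near $(0,0)$. ∎

## Appendix B: Two Elliptic Estimates

Let $u$ be a tempered solution of $\Delta u=Pu$, where $P$ is a real polynomial of degree at most $2$.

**(a) Polynomial growth.** Put $u_y(\eta)=u\big(y+\eta/(1+|y|)\big)$ for $|\eta|<1$. Then $\Delta u_y=P_yu_y$, where $P_y$ is a polynomial of degree at most $2$ with coefficients bounded uniformly in $y$. For each $N$, the interior elliptic estimate gives

$$|u(y)|\le C_N\|u_y\|_{H^{-N}(|\eta|<1)},$$

with $C_N$ independent of $y$. Since $u$ is tempered, the right side is polynomially bounded in $y$ when $N$ is large enough.

**(b) Decay in the forbidden region.** If $2P\ge\kappa^2$ on the unit ball about $y$, then on that ball

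$$\Delta\rho=2|\nabla u|^2+2P\rho\ge\kappa^2\rho.$$

The function $h(x)=\sum_j\cosh\kappa(x_j-y_j)$ satisfies $\Delta h=\kappa^2h$ and $h(y)=d$. On the boundary of the ball, $h\ge\cosh(\kappa/\sqrt d)$. The maximum principle gives $\rho\le\rho_{\max}\,h/\cosh(\kappa/\sqrt d)$ in the ball, and evaluating at $y$ proves (b).
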